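\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Dec}{\mathrm{Dec}}

\title{Hardness of learning quadratic transformations of Gaussians}
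\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quadratic transformations of Gaussians are hard to learn in the worst case. Let $g$ be a standard Gaussian vector and let $p$ be an unknown map whose $d$ coordinates are quadratic forms of Frobenius norm at most $1$. If learning parity with noise is hard, then no polynomial time algorithm that receives samples of $p(g)$ can produce a sampler within Wasserstein distance $d^{1/2-\eps}$, or within total variation distance $1-\eps$, of their distribution. Polynomially many samples do suffice when the running time is unbounded. We also prove an unconditional lower bound of $2^{d^{\Omega(1)}}$ for statistical query algorithms.

It follows that the smoothing assumption in the algorithm of Chen, Li, Li and Zhang \cite{CLLZ23} cannot be removed, even for improper learning, and that two is the smallest degree at which the problem is hard.

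Our main tool is a quadratic map that reveals the product of four hidden signs and, up to an exponentially small error, nothing else about them. It is built from a long chain of noisy measurements on the group $O(2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear image of a Gaussian vector is determined by its covariance matrix, and so its distribution can be learned from samples in polynomial time. Much less is known about nonlinear images. Such distributions are the generative models of machine learning, where a Gaussian seed is fed to a neural network and the learner sees only the output. The case studied in this work is the one closest to the linear case. A \emph{quadratic map} is a function
\begin{equation}\label{eq:map}
p:\R^r\to\R^d,\qquad p(x)=(x^TQ_1x,\ldots,x^TQ_dx),
\end{equation}
where the $Q_i$ are symmetric matrices. We call it \emph{normalized} if $\|Q_i\|_F\le1$ for all $i$. We write $\cD_p$ for the distribution of $p(g)$, where $g\sim N(0,I_r)$.

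Chen, Li, Li and Zhang \cite{CLLZ23} gave a polynomial time algorithm for learning $\cD_p$ in a smoothed setting, in which the coefficients of $p$ are randomly perturbed and $d$ is at least a fixed polynomial in $r$. Their algorithm recovers the $Q_i$ from low order moments, up to a rotation of the seed, and as a result it approximates $\cD_p$ in Wasserstein distance. They also showed that without smoothing, recovering the coefficients may require exponentially many samples. That lower bound comes from different maps that have nearly the same distribution, so it does not apply to a learner that only has to reproduce the distribution. In fact, polynomially many samples always suffice for this task (Proposition~\ref{prop:samples}). What remains is a computational question.

\begin{question}\label{q:main}
Is there a polynomial time algorithm that, for every normalized quadratic map $p$, learns to sample from a distribution close to $\cD_p$?
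\end{question}

Negative results are known for richer classes of maps. Kearns et al.\ \cite{KMRRSS94} used pseudorandom functions to show that distributions generated by Boolean circuits are hard to learn. For networks with ReLU gates, Chen, Li, Li and Meka \cite{CLLM22} used local pseudorandom generators to obtain models that fool efficient tests while being far from their target. Chen, Li and Li \cite{CLL22} proved a superpolynomial statistical query lower bound for ReLU networks with one hidden layer, by the moment matching method of \cite{DKS17}.

These constructions use gates that can imitate Boolean operations, or can produce a non-Gaussian variable with many Gaussian moments. A quadratic form cannot do the latter. If $g^TQg$ has variance $2\Tr(Q^2)=1$, then its fourth cumulant is $48\Tr(Q^4)\ge12/r$. Thus every nonzero linear projection of $\cD_p$ can be told apart from a Gaussian using polynomially many samples. Imitating Boolean operations is problematic as well. A quadratic map cannot round its input, and every seed variable is close to zero with inverse polynomial probability. A learner can wait for such events, so a hard instance must keep its secret even when they occur.

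\subsection{Our Results}

We answer Question~\ref{q:main} in the negative, assuming the hardness of learning parity with noise (LPN, see Assumption~\ref{ass:lpn}). The answer holds for a very permissive notion of learning. A \emph{learner} receives $r$, $d$ and independent samples from $\cD_p$. It outputs a \emph{sampler}, that is, a randomized program that draws from some distribution $\widehat\cD$ on $\R^d$, to any precision $2^{-P}$, in time $\poly(r,d,P)$. The distribution $\widehat\cD$ need not come from a quadratic map.

\begin{definition}\label{def:weak}
A distribution $\widehat\cD$ on $\R^d$ is an \emph{$\eps$-weak approximation} of $\cD$ if there is a coupling of $Y\sim\cD$ and $\widehat Y\sim\widehat\cD$ such that
\[
\Pr\big[\|Y-\widehat Y\|\le d^{1/2-\eps}\big]\ge\eps .
\]
\end{definition}

For $\eps\le1/2$ this condition holds whenever $\tv(\cD,\widehat\cD)\le1-\eps$, and whenever the Wasserstein distance $W_1(\cD,\widehat\cD)$ is at most $\frac12d^{1/2-\eps}$. For comparison, when $p$ is normalized, the point mass at the mean of $\cD_p$ is already within Wasserstein distance $\sqrt{2d}$.

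\begin{theorem}\label{thm:main}
Assume that LPN is hard, and let $\eps>0$ be a constant. Then no learner that runs in time $\poly(r,d)$ outputs, for every normalized quadratic map $p$ and with probability at least $\eps$, an $\eps$-weak approximation of $\cD_p$. This holds even for maps in which each coordinate depends on at most $8$ variables.
\end{theorem}

Our second result needs no assumption. A \emph{statistical query algorithm} \cite{Kea98} with tolerance $\delta$ does not see samples. It adaptively chooses functions $\psi:\R^d\to[-1,1]$, and for each of them it is told some number within $\delta$ of $\E_{Y\sim\cD_p}\psi(Y)$. Its running time is not restricted.

\begin{theorem}\label{thm:sq}
For every $\eps>0$ there are $c>0$ and infinitely many pairs $r\le d$ for which the following holds. No statistical query algorithm with $2^{d^c}$ queries and tolerance $2^{-d^c}$ outputs, for every normalized quadratic map $p:\R^r\to\R^d$ and with probability at least $1/2$, a distribution $\widehat\cD$ with $W_1(\cD_p,\widehat\cD)\le d^{1/2-\eps}$.
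\end{theorem}

A standard covering argument shows that the obstacle in both theorems is not a shortage of data.

\begin{proposition}\label{prop:samples}
Let $0<\delta<1/2$ and let $p$ be a normalized quadratic map. Given $O(d^2r^2\delta^{-2}\log(dr/\delta))$ samples from $\cD_p$ and unbounded time, one can find, with probability $0.9$, a quadratic map $p'$ with $W_1(\cD_p,\cD_{p'})\le\delta$.
\end{proposition}

Both lower bounds are derived from an embedding of Boolean learning problems. It says that a noisy evaluation of a secret polynomial map over $\F_2$, at a random point, can be turned into a sample of a real quadratic map, and that a noisier evaluation can be read back from any nearby point. Throughout, $n$ is a sufficiently large parameter, and \emph{negligible} means at most $2^{-n}\poly(n)$.

\begin{theorem}\label{thm:embed}
Fix $0<\eps\le1/2$ and $0\le\eta<1/2$, and let $m,q\le\poly(n)$. There are dimensions $r\le d\le\poly(n)$, a randomized algorithm $\Sim$ and a deterministic algorithm $\Dec$, both running in time $\poly(n)$, with the following property. For every polynomial map $F:\F_2^m\to\F_2^q$ of degree at most $2$ there is a normalized quadratic map $p_F:\R^r\to\R^d$, with at most $8$ variables in each coordinate, such that:
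\begin{enumerate}
\item\label{it:sim} If $b\in\F_2^m$ is uniform and $e\in\F_2^q$ is an independent vector of independent $\mathrm{Ber}(\eta)$ bits, then $\Sim(b,F(b)+e)$ is at negligible total variation distance from $\cD_{p_F}$.
\item\label{it:dec} With probability at least $1-1/n$ over the seed $g$,
\[
\Dec(Y)=\big(b,F(b)+e'\big)\qquad\text{for all $Y$ with }\|Y-p_F(g)\|\le n\,d^{1/2-\eps}.
\]
Here $b=b(g)$ is uniform in $\F_2^m$, and $e'=e'(g)$ has independent coordinates, each equal to $1$ with probability at most $\frac12-\frac1{40n^3}$.
\end{enumerate}
\end{theorem}

\subsection{Proof Idea}\label{sec:idea}

The Boolean information in our maps is carried by signs. Publishing $xx^T$ determines a Gaussian vector $x$ up to a uniformly random sign, and publishing a product such as $x_1y_1$ ties the signs of two vectors together. Think of the vectors as vertices of a graph, of the products as edges, and of the secret as a choice of signs on the edges. A sample then discloses only the product of the secret signs along each cycle. We would like it to contain a single long cycle, selected at random by the seed. For this we need pairs of switches such that one switch in each pair usually conducts, while the probability that both conduct is negligible.

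A natural attempt is to publish $u_1x_1+u_2g$ for one switch and $u_2y_1+u_1g'$ for the other. The two signal to noise ratios are reciprocal, however small $u_1$ and $u_2$ may be, so at least one of the two measurements is noisy. However, a noisy measurement still leaks. To make the leak negligible we split a sign into many shares, measure each share separately, and publish only a product of signs that involves all the shares. Such a product has high degree. The following theorem lets us publish it with a quadratic map. The terms that it uses are defined in Section~\ref{sec:gadgets}.

\begin{theorem}\label{thm:parity}
There is a gadget with four input nodes that hides every even flip of its inputs, and from whose output a stable decoder computes the sum of the four input bits, except with negligible probability.
\end{theorem}

The proof uses the fact that $O(2)$ consists of two circles. We arrange the four inputs as the rows of two matrices, and connect them by a long chain of Gaussian matrices with two rows each. For every two consecutive matrices we publish a slightly noisy measurement of their relative position, which is an element of $O(2)$. Along the chain the small errors accumulate and erase the total angle of rotation. With overwhelming probability no single error is large enough to confuse a rotation with a reflection, so the determinant survives. This determinant gives the product of the four signs.

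With switches at hand, we prove Theorem~\ref{thm:embed} by placing them in a series-parallel network, as in the secret sharing scheme of Benaloh and Rudich for graph connectivity (see \cite{Bei11}).

One difficulty remains in deducing Theorem~\ref{thm:main}. A sampler for noisy parities does not obviously reveal the parity, so a reduction cannot tell whether the learner succeeded. Following \cite{KMRRSS94}, we choose a distribution whose samples are hard to forge. We use a variant of the LPN-based authentication codes of Kiltz et al.\ \cite{KPCJV11}, whose tags are noisy evaluations of quadratic polynomials over $\F_2$.

\subsection{Organization}

Section~\ref{sec:prelim} collects the probabilistic facts that we use and sets up the language of gadgets. Theorem~\ref{thm:parity} is proved in Section~\ref{sec:parity}, and Theorem~\ref{thm:embed} in Section~\ref{sec:embed}. The reduction from LPN is in Section~\ref{sec:main}. Section~\ref{sec:sq} contains the proofs of Theorem~\ref{thm:sq} and Proposition~\ref{prop:samples}, and Section~\ref{sec:concl} lists some remaining questions.

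\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$ for the sum of the absolute values of the entries of a vector or a matrix. The distance $W_1$ is the minimum of $\E\|Y-\widehat Y\|$ over all couplings. For random variables, $A\approx B$ means that the total variation distance between their distributions is negligible. Our negligible bounds are uniform in all choices that we make, and we only add polynomially many of them. For $t\in\R$, let $\beta(t)\in\F_2$ be $0$ if $t\ge0$ and $1$ otherwise.

\subsection{Facts from probability}

Among $\poly(n)$ standard Gaussians, all are at most $n$ in absolute value, except with negligible probability. Two jointly Gaussian standard variables with correlation $\cos\phi$ have different signs with probability $\phi/\pi$.

If $g_1,\ldots,g_4$ are independent standard Gaussians, then $g_1g_2+g_3g_4$ has characteristic function $1/(1+t^2)$, and hence density $\frac12e^{-|t|}$. By a \emph{Laplace variable} we always mean this quadratic form, in four fresh variables. The determinant of a $2\times2$ standard Gaussian matrix has the same distribution. As in differential privacy \cite{DMNS06}, the useful feature of this density is that a shift by $t$ changes it by a factor of at most $e^{|t|}$.

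\begin{theorem}[Hoeffding's inequality]\label{thm:hoeffding}
The average of $q$ independent $\{0,1\}$-valued variables exceeds its expectation by $t$ or more with probability at most $\exp(-2qt^2)$. The same bound holds for deviations below the expectation.
\end{theorem}

\begin{theorem}[Carbery and Wright \cite{CW01}]\label{thm:cw}
There is an absolute constant $C$ such that every nonzero real polynomial $f$ of degree at most $k$ in independent standard Gaussians satisfies $\Pr[|f|\le t(\E f^2)^{1/2}]\le Ck\,t^{1/k}$ for all $t>0$.
\end{theorem}

If $f\neq 0$ has integer coefficients then $\E f^2\ge1$. This is because the coefficient of a monomial of top degree is also the coefficient of the corresponding monic Hermite polynomial in the orthogonal expansion of $f$.

\begin{remark}\label{rem:precision}
Learners receive their samples truncated to $P=\poly(n)$ binary places, whereas we describe $\Sim$ using exact real numbers. Except with negligible probability, its output can be computed to within $2^{-2P-2n}$ in polynomial time. Each coordinate of $p_F$ will be a nonzero integer form divided by $\poly(n)$. By Theorem~\ref{thm:cw} it falls that close to a multiple of $2^{-P}$ with negligible probability. Thus finite precision adds only a negligible error.
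\end{remark}

\subsection{Learning parity with noise}

An \emph{LPN sample} with secret $s\in\F_2^n$ and noise rate $\eta$ is a pair $(a,\langle a,s\rangle+e)$, where $a\in\F_2^n$ is uniform and $e\sim\mathrm{Ber}(\eta)$ is independent of $a$.

\begin{assumption}[LPN is hard]\label{ass:lpn}
For some constant $0<\eta<1/2$, no randomized polynomial time algorithm distinguishes, with inverse polynomial advantage, independent LPN samples with a common uniform secret from independent uniform pairs.
\end{assumption}

This follows from the hardness of recovering $s$ \cite{BFKL93}. By writing $a$ in a basis of $\F_{2^n}$ and $s$ in the dual basis, we may regard a sample as $(a,\Tr(as)+e)$ with $a,s\in\F_{2^n}$, where $\Tr$ is the trace to $\F_2$.

\subsection{Gadgets}\label{sec:gadgets}

A \emph{node} is a standard Gaussian vector $x\in\R^{2n}$, and its \emph{bit} is $\beta(x)=\beta(x_1)$. Distinct nodes are independent. A \emph{flip} of a list of nodes negates some of them, and it is \emph{even} if it negates an even number.

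A \emph{gadget} is a list of $\poly(n)$ quadratic forms, each involving at most $8$ variables and having integer coefficients bounded by $\poly(n)$. Its variables are those of a list $\xi$ of distinct \emph{input} nodes, together with \emph{private} independent standard Gaussians. We write $G(\xi)$ for its random output on input $\xi$. Different gadgets always have disjoint private variables. In Section~\ref{sec:embed} gadgets also read a shared vector $u\in\R^2$, which is held fixed in all statements about hiding.

\begin{definition}
A gadget $G$ \emph{hides} a flip $T$ if $(\xi,G(\xi))\approx(\xi,G(T\xi))$.
\end{definition}

The distance in this definition equals $\E_\xi\,\tv(G(\xi),G(T\xi))$. Since $T$ is a measure preserving involution, the condition is also equivalent to $(\xi,G(\xi))\approx(T\xi,G(\xi))$.

\begin{claim}\label{cla:compose}
A gadget that hides two flips hides their product. If $G_1,\ldots,G_k$ are $\poly(n)$ gadgets, where $G_i$ reads a sublist $\xi_i$ of $\xi$ and hides the flip $T_i$, then
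\[
\big(\xi,G_1(\xi_1),\ldots,G_k(\xi_k)\big)\approx\big(\xi,G_1(T_1\xi_1),\ldots,G_k(T_k\xi_k)\big).
\]
\end{claim}

\begin{proof}
The first statement follows from the triangle inequality, as flips preserve the distribution of $\xi$. For the second, note that the outputs are independent given $\xi$. The distance is therefore at most $\sum_i\E\,\tv(G_i(\xi_i),G_i(T_i\xi_i))$.
\end{proof}

A \emph{test} for a gadget is a polynomial of degree at most $2$ in the output coordinates, with integer coefficients bounded by $\poly(n)$, that is not identically zero as a polynomial in the underlying Gaussian variables. A \emph{stable decoder} is a polynomial time algorithm that looks only at the signs of a fixed list of $\poly(n)$ tests.

\begin{claim}\label{cla:stable}
For every stable decoder there is $\Delta\ge1/\poly(n)$ such that, with probability at least $1-1/n^2$, the decoder is constant on the ball of radius $\Delta$ around the output of the gadget. The value of $\Delta$ depends only on the polynomial bounds in the definitions above.
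\end{claim}

\begin{proof}
Suppose that there are $k$ tests. Each is a nonzero integer polynomial of degree at most $4$ in the Gaussian variables. By Theorem~\ref{thm:cw}, with probability $1-O(n^{-3})$ all of them exceed $(n^3k)^{-4}$ in absolute value. Except with negligible probability the output has norm $\poly(n)$, and then each test is $\poly(n)$-Lipschitz on the unit ball around it. Hence no test changes sign within a suitable radius $1/\poly(n)$.
\end{proof}

\section{A quadratic gadget for parity}\label{sec:parity}

We begin with the main tool of the paper.

\begin{theorem*}[Theorem~\ref{thm:parity}]
There is a gadget with four input nodes that hides every even flip of its inputs, and from whose output a stable decoder computes the sum of the four input bits, except with negligible probability.
\end{theorem*}

Set
\[
W=100n^4,\qquad\Lambda=8n^4W,\qquad L=20n\Lambda^2 .
\]
Let $\rho_\theta\in O(2)$ be the rotation by the angle $\theta$. The hiding property will come from the following mixing estimate.

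\begin{claim}\label{cla:mix}
Let $R_1,\ldots,R_L$ be independent random elements of $O(2)$. Assume that $R_i$ has a density $\mu_i$ with respect to Haar measure, and that $\mu_i(R\rho_\theta)\le e\cdot\mu_i(R)$ for all $R$ and all $|\theta|\le1/\Lambda$. Then the total variation distance between $R_1\cdots R_L$ and $-R_1\cdots R_L$ is at most $2\sqrt\Lambda\,e^{-n}$.
\end{claim}

\begin{proof}
If $R'\sim\mu_i$ and $\theta$ is independent and uniform in $[-1/\Lambda,1/\Lambda]$, then the density of $R'\rho_\theta$ is at most $e\mu_i$. We can therefore generate $R_i$ in two steps. With probability $1/e$ we set $R_i=R_i'\rho_{\theta_i}$, with $R_i'$ and $\theta_i$ as above. Otherwise we set $R_i=R_i'$, where $R_i'$ is drawn from the remaining part of $\mu_i$. The number $J$ of indices of the first kind has distribution $\mathrm{Bin}(L,1/e)$.

Condition on the set of these indices and on all the $R_i'$. We have $\rho_\theta R=R\rho_{\pm\theta}$ for every $R\in O(2)$, and the $\theta_i$ are symmetric. So the product is distributed as a fixed element times $\rho_\Theta$, where $\Theta$ is a sum of $J$ independent uniform variables in $[-1/\Lambda,1/\Lambda]$. Since $\rho_\pi=-I$, it suffices to compare $\Theta$ and $\Theta+\pi$ modulo $2\pi$.

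Let $f_J$ be the density of $\Theta$ with respect to the uniform probability measure on the circle. The $j$th Fourier coefficient of $f_1$ is $\sin(j/\Lambda)/(j/\Lambda)$. For $j\ne0$ its absolute value is at most
\[
\Lambda\sin(1/\Lambda)\le\gamma:=1-\frac1{7\Lambda^2}.
\]
Also $\|f_1\|_{L^2}^2=\pi\Lambda$. For $J\ge1$, Parseval's identity now gives
\[
\tv(\Theta,\Theta+\pi)\le\|f_J-1\|_{L^1}\le\|f_J-1\|_{L^2}\le\sqrt{\pi\Lambda}\,\gamma^{J-1}\le2\sqrt\Lambda\,\gamma^J .
\]
The resulting bound also holds, trivially, for $J=0$. Finally,
$\E\gamma^J=\big(1-\frac1{7e\Lambda^2}\big)^L\le e^{-n}$, because $7e<20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Denote the inputs by $x,y,x',y'$. Let $X_0$ be the $2\times2n$ matrix with rows $x,y$, and let $X_L$ be the matrix with rows $x',y'$. Let $X_1,\ldots,X_{L-1}$ be private standard Gaussian $2\times2n$ matrices, and let $E_1,\ldots,E_L$ be $2n\times2n$ matrices of private Laplace variables. The gadget outputs
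\begin{enumerate}
\item[(a)] the matrices $xx^T$, $yy^T$, $x'x'^T$ and $y'y'^T$;
\item[(b)] the matrices $X_i^TX_i$, for $0\le i\le L$;
\item[(c)] the matrices $Z_i=W\cdot X_{i-1}^TX_i+E_i$, for $1\le i\le L$.
\end{enumerate}
Each entry is a quadratic form in at most $8$ variables.

\medskip\noindent\textbf{Decoding.}
Split $X_i$ into $n$ consecutive $2\times2$ blocks $X_i^1,\ldots,X_i^n$. The $a$th diagonal block of $X_i^TX_i$ has determinant $(\det X_i^a)^2$. By comparing these numbers the decoder finds an index $a_i$ for which $D_i:=\det X_i^{a_i}$ is largest in absolute value. The $n$ determinants are independent and have the Laplace distribution, so $\Pr[|D_i|<1/2]\le2^{-n}$. We may thus assume that $|D_i|\ge1/2$ for all $i$, and that all Gaussian variables are bounded by $n$.

The $(a_{i-1},a_i)$ block of $Z_i$ has the form $WA+E$, where $\det A=D_{i-1}D_i$ and the entries of $A$ and $E$ are bounded by $2n^2$. Hence
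\[
|\det(WA+E)-W^2D_{i-1}D_i|\le16Wn^4+8n^4<W^2/4 .
\]
The determinant of this block therefore has the sign of $D_{i-1}D_i$. Multiplying these signs over all $i$, the decoder obtains the sign of $D_0D_L$. Next, writing $a=a_0$,
\[
x_1y_1D_0=(x_1x_{2a-1})(y_1y_{2a})-(x_1x_{2a})(y_1y_{2a-1})
\]
is a polynomial in the outputs (a), and the same is true of $x_1'y_1'D_L$. Together these give the sign of $x_1y_1x_1'y_1'$, which determines $\beta(x)+\beta(y)+\beta(x')+\beta(y')$. Every sign that was used belongs to a fixed list of $\poly(n)$ tests, so the decoder is stable.

\medskip\noindent\textbf{Hiding.}
Negating the first row of every $X_i$ does not change the output, and it preserves the distribution of the private variables. So the gadget hides the flip of $\{x,x'\}$, and in the same way it hides the flip of $\{y,y'\}$. These two flips and the flip of $\{x,y\}$ generate all even flips. By Claim~\ref{cla:compose} it remains to treat the flip $X_0\mapsto-X_0$.

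We may generate the matrices as $X_i=O_iP_i$, where the $O_i$ are Haar distributed in $O(2)$, the $P_i$ are standard Gaussian matrices, and all are independent. Put $R_i=O_{i-1}^TO_i$. Then $R_1,\ldots,R_L,O_L$ are independent and Haar distributed, and
\begin{gather*}
X_i^TX_i=P_i^TP_i,\qquad Z_i=W\cdot P_{i-1}^TR_iP_i+E_i,\\
X_L=O_LP_L,\qquad X_0=O_L(R_1\cdots R_L)^TP_0 .
\end{gather*}
Condition on $O_L$ and on all the $P_i$ and $Z_i$. This fixes $X_L$ and the outputs (b) and (c). The $R_i$ remain independent, and by Bayes' rule their densities are
\[
\mu_i(R)\ \propto\ \exp\big(-\|Z_i-W\cdot P_{i-1}^TRP_i\|_1\big).
\]
Except with negligible probability, all columns of the $P_i$ have norm at most $\sqrt2\,n$. In that case, replacing $R$ by $R\rho_\theta$ changes each of the $4n^2$ entries of $P_{i-1}^TRP_i$ by at most $2n^2|\theta|$. The exponent thus changes by at most $\Lambda|\theta|$, and Claim~\ref{cla:mix} applies. It shows that the conditional distributions of $X_0$ and $-X_0$ are at negligible distance.

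The outputs (a) are functions of $(X_0,X_L)$ that do not change when $X_0$ is negated. Writing $G$ for the whole output, we conclude that $(X_0,X_L,G)\approx(-X_0,X_L,G)$.
\end{proof}

\section{Embedding theorem for noisy Boolean maps}\label{sec:embed}

This section is devoted to Theorem~\ref{thm:embed}. We use the parameters
\[
\Gamma=n^2m,\qquad h=n\Gamma,\qquad N=\binom{m+1}{2},\qquad M=n^2qNh .
\]

\subsection{Contacts and switches}

A \emph{selector} is a standard Gaussian vector $u\in\R^2$. Its \emph{value} is $\beta(u_1u_2)$, which is a uniform bit.

Let $c=(c_1,c_2)\in\Z^2$ be nonzero, with entries bounded by $M$, and put $c^\perp=(-c_2,c_1)$. The \emph{contact} with selector $u$ and direction $c$ is the following gadget with two input nodes $x,y$. It has private nodes $x^1,\ldots,x^{h-1}$, and further private nodes $s^1,\ldots,s^{2h}$ that we call \emph{shares}. Put $x^0=x$ and $x^h=y$. For each $1\le i\le h$ the contact applies the gadget of Theorem~\ref{thm:parity} to $(x^{i-1},x^i,s^{2i-1},s^{2i})$. In addition it outputs the \emph{readings}
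\[
z_j=\langle u,c\rangle\,s^j_1+\langle u,c^\perp\rangle\,g_j,\qquad1\le j\le2h,
\]
where the $g_j$ are private Gaussians.

\begin{claim}\label{cla:contact}
Fix $u\ne0$, and let $\phi\in[0,\pi/2]$ be the angle between the lines spanned by $u$ and by $c$.
\begin{enumerate}
\item A stable decoder computes $\beta(x)+\beta(y)$ from the output of the contact, with error probability at most $2h\phi/\pi$ plus a negligible term.
\item The contact hides the flip of $\{x,y\}$.
\item If $\phi\ge1/\Gamma$, then the contact hides every flip of its inputs.
\end{enumerate}
\end{claim}

\begin{proof}
Up to a nonzero factor that does not depend on $j$, the reading $z_j$ equals $s_1^j\cos\phi\pm g_j\sin\phi$. The sign of this expression differs from that of $s_1^j$ with probability $\phi/\pi$. If this happens for no $j$, then $\sum_j\beta(z_j)=\sum_j\beta(s^j)$, since the number of shares is even. The bits decoded from the parity gadgets add up to $\beta(x)+\beta(y)+\sum_j\beta(s^j)$. This proves the first item.

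Let $\xi=(x,y,s^1,\ldots,s^{2h})$, and let $G(\xi)$ be the joint output of the $h$ parity gadgets, with $x^1,\ldots,x^{h-1}$ private. Any even flip $T$ of $\xi$ extends to a flip that is even on the inputs of each parity gadget. Indeed, for $i=1,\ldots,h-1$ in turn, we negate $x^i$ if the $i$th gadget requires it. The last gadget then sees an even flip because $T$ is even. Negating private nodes does not change their distribution, so Theorem~\ref{thm:parity} and Claim~\ref{cla:compose} give
\begin{equation}\label{eq:even}
(\xi,G(\xi))\approx(\xi,G(T\xi)).
\end{equation}
The flip of $\{x,y\}$ is even and does not affect the readings, which proves the second item.

For the third item, note that by convexity \eqref{eq:even} also holds when $T$ is a uniformly random even flip. We may thus replace $G(\xi)$ by $G(T\xi)$ for such a $T$, keeping the readings as they are. The distribution of $G(T\xi)$ given $\xi$ depends only on the nodes of $\xi$ up to sign, and on the bit
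\[
\beta(x)+\beta(y)+\sigma,\qquad\text{where }\sigma=\sum_j\beta(s^j).
\]
Condition on the readings and on each share up to sign. The bits $\beta(s^j)$ are then independent of each other and of $(x,y)$. Let $\kappa_j$ be the absolute value of the conditional expectation of $(-1)^{\beta(s^j)}$. The more likely sign of $s_1^j$ is the sign of $s_1^j\cos\phi\pm g_j\sin\phi$, and so $\E\kappa_j=1-2\phi/\pi$. The conditional distance of $\sigma$ from a uniform bit is $\frac12\prod_j\kappa_j$. As the $\kappa_j$ are independent, its expectation is
\[
\tfrac12(1-2\phi/\pi)^{2h}\le e^{-n}.
\]
So, at a negligible cost, we may replace $\sigma$ by an independent uniform bit. After this replacement the output depends on $x$ and on $y$ only up to sign, which proves the third item.
\end{proof}

A contact conducts only when $u$ is nearly parallel to $c$. To obtain a gadget that conducts about half of the time, we put many contacts in parallel. Let
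\[
\cC_0=\{(j,M-j):j\in\Z,\ M/\Gamma\le j\le M-M/\Gamma\},\qquad
\cC_1=\{(c_1,-c_2):c\in\cC_0\}.
\]
For $\alpha\in\F_2$, the \emph{switch} $S_{u,\alpha}(x,y)$ consists of one contact with inputs $x,y$ and selector $u$ for every direction in $\cC_\alpha$. It is \emph{on} if the value of $u$ is $\alpha$, and \emph{off} otherwise. Call $u$ \emph{good} if $\min(|u_1|,|u_2|)\ge\|u\|_1/\Gamma$.

\begin{claim}\label{cla:switch}
A selector is good with probability at least $1-3/\Gamma$. For each fixed $u$ with $u_1u_2\ne0$:
\begin{enumerate}
\item Every switch hides the flip of $\{x,y\}$, and a switch that is off hides every flip.
\item If the switch is on and $u$ is good, then the contact whose direction makes the smallest angle with the line of $u$ yields $\beta(x)+\beta(y)$, with error probability at most $h/M$ plus a negligible term.
\end{enumerate}
\end{claim}

\begin{proof}
The angle between $u$ and the nearer coordinate axis is uniform in $[0,\pi/4]$. If $u$ is not good, then the sine of this angle is less than $\sqrt2/\Gamma$. Since $\phi\le\frac\pi2\sin\phi$ on $[0,\pi/2]$, this has probability at most $2\sqrt2/\Gamma$.

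If the switch is off, then the axes separate the line of $u$ from the line of each $c\in\cC_\alpha$. The angle between $c$ and either axis has sine at least $(M/\Gamma)/\|c\|\ge1/\Gamma$. The first item now follows from Claims~\ref{cla:contact} and~\ref{cla:compose}.

For the second item, the line of $u$ contains a point $(t,(-1)^\alpha(M-t))$ with $M/\Gamma\le t\le M-M/\Gamma$. Note that $M/\Gamma$ is an integer. This point has norm at least $M/\sqrt2$ and lies within distance $1/\sqrt2$ of some $c\in\cC_\alpha$. For that direction $\sin\phi\le1/M$, and so $2h\phi/\pi\le h/M$.
\end{proof}

\subsection{The construction}

We first build a map $\bar p_F$ with integer coefficients. It has $m$ selectors $u^1,\ldots,u^m$, and it outputs the matrices $u^i(u^i)^T$. Let $b\in\F_2^m$ be the vector of their values. The rest of the map consists of $q$ \emph{networks}, one for each coordinate of $F$. They share the selectors and no other variables.

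Consider a coordinate
\[
f(b)=f_0+\sum_{i\le j}f_{ij}b_ib_j
\]
of $F$, where linear terms are written as $b_ib_i$. Its network has nodes $v^0,\ldots,v^N$, and one \emph{stage} for each of the $N$ pairs $i\le j$. If stage $t$ belongs to the pair $(i,j)$, then for each $(\alpha,\alpha')\in\F_2^2$ it has a new node $w=w^{t,\alpha,\alpha'}$ and the two switches
\begin{equation}\label{eq:stage}
S_{u^i,\alpha}\big(v^{t-1},\,w\big)\qquad\text{and}\qquad S_{u^j,\alpha'}\big(w,\,(-1)^{\alpha\alpha'f_{ij}}v^t\big).
\end{equation}
Thus four paths lead from $v^{t-1}$ to $v^t$, and only the path with $(\alpha,\alpha')=(b_i,b_j)$ has both of its switches on. Finally, the network has the \emph{closing output}
\begin{equation}\label{eq:closing}
z=(-1)^{f_0}v_1^0v_1^N+n^3\zeta,
\end{equation}
where $\zeta$ is a Laplace variable.

The number $r$ of variables and the number $d_0$ of outputs are $\poly(n)$. They do not depend on $F$, which affects only the signs of some coefficients.

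\subsection{The proof}

We first show that a sample depends on $F$ only through $F(b)$, up to a negligible error.

\begin{claim}\label{cla:privacy}
Fix selectors with nonzero coordinates and with values $b$. Let $F'$ be the constant map with value $F(b)$. Then, over the remaining variables, $\bar p_F(g)\approx\bar p_{F'}(g)$.
\end{claim}

\begin{proof}
The networks are independent given the selectors, so we may consider one of them. Let $\sigma_t$ be the sum of the terms $f_{ij}b_ib_j$ over the first $t$ stages. Then $\sigma_0=0$ and $\sigma_N=f(b)+f_0$. Make the following substitutions, which preserve the Gaussian measure:
\[
v^t\mapsto(-1)^{\sigma_t}v^t,\qquad
w^{t,\alpha,\alpha'}\mapsto
\begin{cases}
(-1)^{\sigma_{t-1}}\,w^{t,\alpha,\alpha'}&\text{if }\alpha=b_i,\\
(-1)^{\sigma_t+\alpha\alpha'f_{ij}}\,w^{t,\alpha,\alpha'}&\text{if }\alpha\ne b_i.
\end{cases}
\]
The closing output becomes $(-1)^{f(b)}v_1^0v_1^N+n^3\zeta$, as in $\bar p_{F'}$. The inputs of the two switches in \eqref{eq:stage} become flips of $(v^{t-1},w)$ and of $(w,v^t)$, which are their inputs in $\bar p_{F'}$. There are three cases.
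\begin{enumerate}
\item $\alpha\ne b_i$. The first switch is off, and the two inputs of the second carry the same sign.
\item $\alpha=b_i$ and $\alpha'\ne b_j$. The two inputs of the first switch carry the same sign, and the second is off.
\item $\alpha=b_i$ and $\alpha'=b_j$. Here $\sigma_t+\alpha\alpha'f_{ij}=\sigma_{t-1}$, so all the inputs carry the same sign.
\end{enumerate}
By Claim~\ref{cla:switch}, each switch hides the flip that is applied to it. Claim~\ref{cla:compose} lets us remove all these flips at once. It does so jointly with the nodes, and therefore jointly with the closing output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We describe the two algorithms for $\bar p_F$, and normalize at the end.

\medskip\noindent\textbf{Simulation.}
Let $\lambda_t$ be the density of $t+n^3\zeta$. If $|t|\le n^2$ then $\lambda_{-t}\le e^{2/n}\lambda_t$ pointwise. Hence, for large $n$,
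\[
\nu_t=\frac{(1-\eta)\lambda_t-\eta\lambda_{-t}}{1-2\eta}
\]
is a probability density. It is at most a constant multiple of $\lambda_t$, so it can be sampled by rejection, and $n^2$ trials fail with negligible probability. Direct calculation gives
\begin{equation}\label{eq:deconv}
(1-\eta)\nu_t+\eta\nu_{-t}=\lambda_t .
\end{equation}

On input $(b,y)$, the simulator draws the selectors conditioned on having values $b$, and draws all other variables independently. It computes the selector outputs and the outputs of all switches, taking every $f_{ij}$ to be $0$. In the $k$th network it sets $t=(-1)^{y_k}v_1^0v_1^N$ and draws the closing output from $\nu_t$. In the negligible event that $|t|>n^2$, it outputs $0$ instead.

Suppose that $y=F(b)+e$. Averaging over $e$ and using \eqref{eq:deconv}, the closing outputs have the same conditional distribution as in $\bar p_{F'}$, where $F'$ is the constant map with value $F(b)$. By Claim~\ref{cla:privacy} the simulated sample is at negligible distance from $\bar p_F(g)$.

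\medskip\noindent\textbf{Decoding.}
The decoder reads $b$ from the signs of the outputs $u_1^iu_2^i$. For each selector $u=u^i$ it finds the direction in $\cC_{b_i}$ that makes the smallest angle with the line of $u$, using the tests
\[
\|c'\|^2\langle u,c\rangle^2-\|c\|^2\langle u,c'\rangle^2\qquad(c\ne c').
\]
In each network it decodes the corresponding contacts of the $2N$ switches along the path that is on, and adds the results. By Claim~\ref{cla:switch}, the probability of an error anywhere is at most $3m/\Gamma+2qNh/M=5/n^2$, plus a negligible term. When there is no error, stage $t$ contributes $\beta(v^{t-1})+\beta(v^t)+f_{ij}b_ib_j$, and the total is
\[
\beta(v^0)+\beta(v^N)+f_0+f(b).
\]
The decoder then adds $\beta(z)$, for the closing output $z$. The result is $f(b)+e'$, where $e'$ indicates that the noise in \eqref{eq:closing} changed the sign.

The bits $e'$ of different networks depend on disjoint variables, so they are independent. Since $\Pr[|v_1^0v_1^N|\ge1]\ge\Pr[|v_1^0|\ge1]^2\ge1/10$, we have
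\[
\Pr[e'=1]=\tfrac12\,\E\exp\big(-|v_1^0v_1^N|/n^3\big)\le\tfrac12-\tfrac1{20}\big(1-\exp(-1/n^3)\big)\le\tfrac12-\tfrac1{40n^3}.
\]
This decoder is stable and does not depend on $F$. By Claim~\ref{cla:stable} there is $\Delta\ge1/\poly(n)$, independent of $F$, such that with probability at least $1-1/n$ it returns $(b,F(b)+e')$ on the whole ball of radius $\Delta$ around $\bar p_F(g)$.

\medskip\noindent\textbf{Normalization.}
Let $K\le\poly(n)$ be an integer that bounds the Frobenius norm of every coordinate of $\bar p_F$, for all $F$. Let $p_F$ consist of $D$ identical copies of $\bar p_F/K$, on the same seed, so that $d=Dd_0$. This map is normalized. The algorithm $\Sim$ scales and repeats the simulated sample. The algorithm $\Dec$ averages the $D$ blocks of its input, multiplies by $K$, and runs the decoder above. These first two steps form a linear map of norm $K/\sqrt D$. Choose $r\le D\le\poly(n)$ large enough that
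\[
\frac K{\sqrt D}\cdot n\,d^{1/2-\eps}\le nK\sqrt{d_0}\,D^{-\eps}\le\Delta .
\]
Both items of the theorem follow.
\end{proof}

\section{Hardness of learning quadratic transformations}\label{sec:main}

We now turn a learner into an attack on LPN. The way in which the attack divides the tags, into those that it can simulate and those that it can verify, follows \cite{KPCJV11} and goes back to the partitioning argument of Waters \cite{Wat05}.

\begin{theorem*}[Theorem~\ref{thm:main}]
Assume that LPN is hard, and let $\eps>0$ be a constant. Then no learner that runs in time $\poly(r,d)$ outputs, for every normalized quadratic map $p$ and with probability at least $\eps$, an $\eps$-weak approximation of $\cD_p$. This holds even for maps in which each coordinate depends on at most $8$ variables.
\end{theorem*}

Suppose that such a learner exists. Decreasing $\eps$ only weakens its guarantee, so we may assume that $\eps\le1/2$. Apply Theorem~\ref{thm:embed} with the noise rate $\eta$ of Assumption~\ref{ass:lpn}, with $q=n^8$, and with $m=n(q+1)$. Let $1\le S\le\poly(n)$ bound the number of samples that the learner uses.

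\subsection{A learner produces forgeries}

Write $b\in\F_2^m$ as $(\tau,a_1,\ldots,a_q)\in\F_{2^n}^{q+1}$, and call $\tau$ the \emph{tag} of $b$. For an $\F_2$-affine map $A:\F_{2^n}\to\F_{2^n}$ and a vector $c\in\F_2^q$, define $F$ by
\begin{equation}\label{eq:F}
F_k(b)=\Tr\big(a_kA(\tau)\big)+c_k,\qquad1\le k\le q.
\end{equation}
It has degree at most $2$ over $\F_2$. Call a pair $(b,y)$ \emph{valid} if $y$ differs from $F(b)$ in at most $(\frac12-\frac1{80n^3})q$ coordinates.

Consider the following \emph{experiment}. Choose $A$ and $c$ uniformly. Draw $S$ independent training pairs $(b,F(b)+e)$ as in Item~\ref{it:sim} of Theorem~\ref{thm:embed}, apply $\Sim$ to each of them, and give the results to the learner. Draw one point from the sampler that it returns, to within distance $1$, and apply $\Dec$ to get a pair $(b^*,y^*)$ with tag $\tau^*$. This pair is a \emph{forgery} if it is valid and $\tau^*$ differs from all the training tags.

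\begin{claim}\label{cla:forge}
The experiment produces a forgery with probability at least $\eps^2/4$.
\end{claim}

\begin{proof}
For every $F$, the input of the learner is at negligible distance from $S$ independent samples of $\cD_{p_F}$. So with probability at least $\eps/2$ its output $\widehat\cD$ is an $\eps$-weak approximation of $\cD_{p_F}$. Fix $F$, the training pairs, and such a $\widehat\cD$. We can couple $\widehat Y\sim\widehat\cD$ with a standard Gaussian seed $g$ so that $\|\widehat Y-p_F(g)\|\le d^{1/2-\eps}$ with probability at least $\eps$.

The seed satisfies the conclusion of Item~\ref{it:dec} of Theorem~\ref{thm:embed} with probability at least $1-1/n$. The tag of $b(g)$ is uniform, so it is a training tag with probability at most $S2^{-n}$. By Theorem~\ref{thm:hoeffding}, the weight of $e'(g)$ exceeds $(\frac12-\frac1{80n^3})q$ with probability at most $\exp(-n^2/3200)$. Since $d^{1/2-\eps}+1\le nd^{1/2-\eps}$, the decoded pair is a forgery with probability at least $\eps-2/n\ge\eps/2$.
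\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe a distinguisher. It receives pairs $(a',y')\in\F_{2^n}\times\F_2$ that are either LPN samples with a secret $s$, or uniform. Let $\ell=\lceil\log_2(2S)\rceil$, and fix an $\F_2$-subspace $V\subseteq\F_{2^n}$ of dimension $\ell$.
\begin{enumerate}
\item Choose uniformly and independently an affine map $H:\F_{2^n}\to V$, an affine map $A':\F_{2^n}\to\F_{2^n}$, and a vector $c\in\F_2^q$.
\item Produce $S$ training pairs as follows. Choose a uniform tag $\tau$, and reject if $H(\tau)=0$. Otherwise, for each $k\le q$ take a fresh input pair $(a',y')$ and set
\[
a_k=a'/H(\tau),\qquad y_k=y'+\Tr\big(a_kA'(\tau)\big)+c_k .
\]
\item Continue as in the experiment, to obtain $b^*=(\tau^*,a_1^*,\ldots,a_q^*)$ and $y^*$. Reject if the learner or its sampler fails to give an output within its time bound.
\item Accept if and only if $H(\tau^*)=0$ and $y_k^*\ne\Tr(a_k^*A'(\tau^*))+c_k$ for at most $(\frac12-\frac1{80n^3})q$ indices $k$.
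\end{enumerate}
This takes polynomial time. We consider the two kinds of input.

\medskip\noindent\textbf{Case 1: the pairs are uniform.}
The bits $y'$ mask $c$ completely, so $c$ is independent of $(A',H,b^*,y^*)$. The number of disagreements in the last step then has distribution $\mathrm{Bin}(q,1/2)$. By Theorem~\ref{thm:hoeffding} the distinguisher accepts with negligible probability.

\medskip\noindent\textbf{Case 2: the pairs are LPN samples.}
Put $A(\tau)=A'(\tau)+H(\tau)s$. This affine map is uniform and independent of $(H,s,c)$. Let $F$ be given by \eqref{eq:F}. Whenever $H(\tau)\ne0$, the elements $a_k$ are uniform and independent, and
\[
y_k=\Tr\big(a_kH(\tau)s\big)+e_k+\Tr\big(a_kA'(\tau)\big)+c_k=F_k(b)+e_k .
\]
Whenever $H(\tau^*)=0$ we have $A(\tau^*)=A'(\tau^*)$, so the last step checks that $(b^*,y^*)$ is valid. The acceptance probability can therefore be computed by running the experiment and choosing $H$ independently of it. It is the probability that $(b^*,y^*)$ is valid, that $H(\tau^*)=0$, and that $H$ vanishes on no training tag.

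Condition on a run of the experiment that produces a forgery. The values of $H$ at any two distinct points are uniform and independent. Hence the two conditions on $H$ hold with probability at least $2^{-\ell}(1-S2^{-\ell})\ge1/(8S)$. By Claim~\ref{cla:forge}, the distinguisher accepts with probability at least $\eps^2/(32S)$.

\medskip
The advantage is inverse polynomial, contradicting Assumption~\ref{ass:lpn}.
\end{proof}

\section{Statistical queries and sample complexity}\label{sec:sq}

The unconditional bound combines Theorem~\ref{thm:embed} with the usual Fourier argument for parities \cite{Kea98,BFJKMR94}.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
We may assume that $\eps\le1/2$. Apply Theorem~\ref{thm:embed} with $\eta=0$, $m=n$ and $q=n^8$. For $s\in\F_2^n$, let $F$ be the map all of whose coordinates equal $\langle s,b\rangle$, and put $\cD_s=\cD_{p_F}$.

We first check that a distribution $\widehat\cD$ is a correct answer for at most one $s$. Suppose that $W_1(\cD_s,\widehat\cD)\le d^{1/2-\eps}$. By Markov's inequality, there is a coupling in which the two points are within distance $nd^{1/2-\eps}$ with probability at least $1-1/n$. Apply $\Dec$ to a sample of $\widehat\cD$, and replace the $q$ decoded bits by their majority. By Item~\ref{it:dec} of Theorem~\ref{thm:embed} and by Theorem~\ref{thm:hoeffding}, the result is within total variation distance $3/n$ of $(b,\langle s,b\rangle)$ for a uniform $b$. For different $s$ the latter distributions are at distance $1/2$, so $s$ is determined by $\widehat\cD$.

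Now let $\psi$ be a query. For $y\in\F_2$ put $\psi_y(b)=\E\,\psi(\Sim(b,(y,\ldots,y)))$, and let $\chi=(\psi_0-\psi_1)/2$. By Item~\ref{it:sim} of Theorem~\ref{thm:embed}, up to a negligible error,
\[
\E_{Y\sim\cD_s}\psi(Y)=\E_b\frac{\psi_0(b)+\psi_1(b)}2+\E_b\big[(-1)^{\langle s,b\rangle}\chi(b)\big].
\]
The first term does not depend on $s$. Since $|\chi|\le1$, Parseval's identity shows that the second exceeds $\frac12\cdot2^{-n/4}$ in absolute value for at most $4\cdot2^{n/2}$ values of $s$. For all other $s$, the first term is a legal answer with tolerance $2^{-n/4}$.

Let the oracle return the first term whenever it is legal, and fix the random choices of an algorithm with $2^{n/4}$ queries. For all but $4\cdot2^{3n/4}$ values of $s$ the algorithm receives the same answers and returns the same $\widehat\cD$. So for a uniform $s$ it succeeds with probability at most $4\cdot2^{-n/4}+2^{-n}$. The theorem follows, since $d\le\poly(n)$ gives $n/4\ge d^c$ for some $c>0$.
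\end{proof}

The upper bound uses a minimum distance estimator in the style of Yatracos \cite{Yat85}.

\begin{proof}[Proof of Proposition~\ref{prop:samples}]
Using the same seed for two maps, together with the bound $|g^TQg|\le\|Q\|_F\|g\|^2$, we get
\[
W_1(\cD_p,\cD_{p'})\le r\Big(\sum_i\|Q_i-Q_i'\|_F^2\Big)^{1/2}.
\]
Hence there is a set $\cN$ of normalized maps, with $\log|\cN|=O(dr^2\log(dr/\delta))$, such that every normalized map is within Wasserstein distance $\delta/5$ of a member of $\cN$. By Kantorovich duality, for every two members of $\cN$ we can choose a $1$-Lipschitz function whose expectations under them differ by their Wasserstein distance.

Under $Y\sim\cD_p$, each chosen function has variance at most $\E\|Y-\E Y\|^2=2\sum_i\|Q_i\|_F^2\le2d$. With $O(d\delta^{-2}\log|\cN|)$ samples, the median of means estimator finds all of their expectations to within $\delta/5$, with probability $0.9$. We return any member of $\cN$ whose expectations are all within $2\delta/5$ of the estimates. The member closest to $\cD_p$ qualifies, and any two members that qualify are within distance $4\delta/5$ of each other. The total error is thus at most $\delta$.
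\end{proof}

\section{Conclusions and future research}\label{sec:concl}

We showed that, if LPN is hard, the passage from linear to quadratic transformations of a Gaussian turns an easy learning problem into a hard one, although the sample complexity remains polynomial. The hard maps are sparse, and their secret lies only in the signs of their coefficients. Their privacy rests on exact symmetries, which the random perturbations of \cite{CLLZ23} do not preserve.

Several questions remain. The accuracy $d^{1/2-\eps}$ in our theorems comes from an inverse polynomial gap, amplified by repeating coordinates. The proof says nothing about accuracy $\eps\sqrt d$ for a constant $\eps$, and we do not know whether this can be reached in polynomial time. Also, the seed dimension in our construction is a large polynomial in the LPN dimension. A more economical parity gadget would give a better estimate of the true exponent of the problem. Finally, it would be interesting to base the result on a generic assumption, such as the existence of one-way functions.

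\end{document}
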